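\documentclass[11pt,fleqn]{article}
\usepackage{amsmath,amssymb,booktabs}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\cP}{\mathcal P}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cV}{\mathcal V}
\newcommand{\cN}{\mathcal N}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}}

\begin{document}
\title{\bf Effective action and optical theorem:\\ the graphs of every Legendre transform}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The coefficient of every graph in the $n$-particle irreducible ($n$PI) effective action is determined, for all $n$ and at all loop orders. It is the usual symmetry factor times an integer, which is an alternating count of families of non-crossing cuts. For graphs with dressed vertices and at most $n+1$ loops, this integer is minus the derivative at $1$ of a colouring polynomial. We also prove that the derivatives of the $n$PI action with respect to any number of composite sources generate exactly the graphs with no cut of $n$ or fewer lines in any channel. They therefore have no absorptive part below the $(n+1)$-particle threshold.
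\end{abstract}

\section{Introduction}

Cuts of Feynman graphs have played two roles in Quantum Field Theory since the 1960s. The rules of Cutkosky and Veltman \cite{CV} relate them to intermediate states and give the optical theorem order by order. The Legendre transforms of De Dominicis, Martin and Jona-Lasinio \cite{DM,JL} remove them from the perturbative series. Cacciatori and Zanzi \cite{CZ} revisited both subjects at the one-particle level. They approached the optical theorem through one-particle poles, and they discussed the following classical result (see \cite{JKM,Bor} for combinatorial proofs).

\head{Claim (1-irreducibility):}\\
{\it Beyond one loop, the Legendre transform with respect to a linear source is given by the sum of the 1PI vacuum graphs in the background field, each with its symmetry factor.}\hfill$\Box$

\medskip
Coupling sources to all products of at most $n$ fields gives the $n$PI effective action $\Gamma_n$, which is a standard basis for self-consistent approximations \cite{Berges,SS}. The claim extends to $n=2$ and $n=3$ \cite{DM,CJT,Pis3}. For $n=4$ it holds up to an explicitly known reducible part \cite{VKP4}.

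For larger $n$ the cuts overlap in many more ways. Equations whose iteration produces the graphs were given in \cite{VKP}. Pis'mak \cite{Pis} extended the notions of reducibility and of dressed vertex to $n>4$ and summed a class of skeleton graphs. The highest explicit results known to us are the 5-loop 5PI and 6-loop 6PI actions of Carrington and Guo \cite{CG1,CG2}. They found reducible graphs for $n=5$ and suggested that these occur for every $n\ge5$. We know of no earlier rule that gives the coefficient of an arbitrary graph for $n\geq5$.

This article provides such a rule. For every $n$ we obtain:\\
1) the coefficient of every graph of $\Gamma_n$, both with connected vertices (Claim 1) and with proper vertices (Claim 4);\\
2) an exact form of $n$-irreducibility, valid in all channels at once (Claim 2), and its consequence for poles and absorptive parts (Claim 3);\\
3) a closed form of the $n$-loop $n$PI action (Claim 5).

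\medskip
Irreducibility in a channel has a long history in constructive field theory, including the works of Spencer, of Combescure and Dunlop, and of Cooper, Feldman and Rosen, who used higher Legendre transforms \cite{Sp,CD,CFR}. Point 2) is a graph-by-graph counterpart of their results, and we claim no priority for two insertions or for $n\le4$. The main results are 1) and 3). We have not been able to compare them with the full texts of \cite{Pis,CD,CFR}.

\section{The graphs of the $n$-th Legendre transform}

We work on a Euclidean lattice of $N$ points with a polynomial action $S$. All identities are identities of formal power series in the couplings. With symmetric tensors $R_k$ as sources, define
\[
R(\phi)=\sum_{k=1}^n\frac{R_k\cdot\phi^k}{k!},\qquad e^{W}=\int d^N\!\phi\; e^{-S+R},\qquad \Gamma_n=\langle R\rangle-W .
\]
Here $\Gamma_n$ is regarded as a function of the Green functions with at most $n$ points.

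Choose a reference field $\bar\phi$ and a reference propagator $D$, and put $\xi=\phi-\bar\phi$. Define a polynomial $Q$ of degree at most $n$ and couplings $g_k$ by
\[
S=\tfrac12\,\xi D^{-1}\xi+Q(\xi)-\sum_{k>n}\frac{g_k\cdot\xi^k}{k!},\qquad
R-Q=\sum_{k=0}^n\frac{g_k\cdot\xi^k}{k!}.
\]
Varying $R$ is the same as varying $g_1,\dots,g_n$. We call the vertices of these $n$ types {\it active} and all other vertices {\it passive}. Further passive vertices of any valence may be added to the exponent without changing anything below.

Graphs are connected, have at least one line, and may have multiple lines and self-loops. We write $G[g]$ for the amplitude of $G$, $s(G)$ for its number of active vertices and $1/|\Aut G|$ for its symmetry factor. Then
\[
W=g_0+\tfrac12\log\det(2\pi D)+\sum_G \frac{G[g]}{|\Aut G|}.
\]
Applied to the last sum, $\sum_{k=1}^n g_k\cdot\partial/\partial g_k$ gives $\langle R-Q\rangle-g_0$. The same operator counts active vertices. Hence
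\begin{equation}\label{Phi}
\Gamma_n=\langle Q\rangle-\tfrac12\log\det(2\pi D)-\Phi_n,\qquad
\Phi_n=\sum_G\bigl(1-s(G)\bigr)\frac{G[g]}{|\Aut G|}.
\end{equation}

Let $C_k$ be the sum of the connected graphs with $k$ amputated legs and at least one vertex, so that $\langle\xi^k\rangle_c=D^{\otimes k}C_k+\delta_{k2}D$. The map $(g_1,\dots,g_n)\mapsto(C_1,\dots,C_n)$ is formally invertible, because its linear part is triangular with unit diagonal. The term $\langle Q\rangle$ is an explicit polynomial in $C_1,\dots,C_n$, so the problem is to express $\Phi_n$ in these variables. We write $H[C]$ for the amplitude of $H$ with $C_k$ at each active vertex of valence $k$.

A set $X$ of vertices is {\it connected} if it induces a connected subgraph, and $d(X)$ is the number of lines joining $X$ to its complement $X^c$. An {\it $n$-cut} is an unordered pair $\{X,X^c\}$ of nonempty connected sets with $d(X)\le n$. These two sets are its {\it sides}. A cut {\it splits} a set if both of its sides meet that set. Two cuts {\it cross} if each side of one meets each side of the other. A family of cuts, possibly empty, is {\it cross-free} if no two of its members cross.

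\head{Claim 1:}\\
{\it For every $n\geq1$,
\[
\Phi_n=\sum_H w_n(H)\,\frac{H[C]}{|\Aut H|}.
\]
The weight $w_n(H)$ is zero if an active vertex has a self-loop. Otherwise
\begin{equation}\label{w}
w_n(H)=(-1)^{s(H)}\sum_F(-1)^{|F|},
\end{equation}
where $F$ runs over the cross-free families of $n$-cuts of $H$ in which $\{v\}$ occurs as a side for every active vertex $v$.}

\medskip
The proof uses a cancellation that will be needed three times. Fix a graph $G$ and a root vertex $r$, and let $\cS_r$ be the set of sides of $n$-cuts that do not contain $r$. Cross-free families correspond to {\it laminar} subfamilies of $\cS_r$, those in which any two members are nested or disjoint.

For an active vertex $v\ne r$, let $X_v$ be the complement of the component of $G-v$ that contains $r$. The set $X_v$ is connected and every line leaving it starts at $v$. Hence $X_v\in\cS_r$, and different vertices give different sets. A connected set avoiding $v$ lies in a single component of $G-v$, which gives two facts:\\
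(a) if $v\in X\in\cS_r$, then $X_v\subseteq X$;\\
(b) if $Y$ is connected and $v\notin Y$, then $Y\subseteq X_v$ or $Y\cap X_v=\emptyset$.\\
In particular the sets $X_v$ form a laminar family.

A {\it marked family} is a pair $(\cL,\cP)$, where $\cL\subseteq\cS_r$ is laminar and $\cP$ consists of some of its minimal members. Its sign is $(-1)^{|\cL|+|\cP|}$. It has {\it top} $X$ if $X\in\cL$ and $X$ contains every member of $\cL$. Let $h(X)$ be the sum of the signs of the marked families with top $X$ in which $\cP$ covers the active vertices of $X$.

\head{Lemma:}\\
{\it For $X\in\cS_r$, we have $h(X)=1$ if $X=X_v$ for some active $v\neq r$, and $h(X)=0$ otherwise.}

\head{Proof:}\\
If $X\in\cP$, then $\cL=\{X\}$ and the sign is $+1$. If $X\notin\cP$, delete $X$. This reverses the sign and leaves independent marked families with disjoint tops. Therefore
\begin{equation}\label{rec}
\sum_{\cY}\ \prod_{Y\in\cY}h(Y)=1,
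\end{equation}
where $\cY$ runs over the collections of disjoint members of $\cS_r$ that lie in $X$ and cover its active vertices. The collection $\{X\}$ is included, and so is the empty collection if $X$ has no active vertex. These equations determine $h$ by induction on $|X|$.

It remains to check that exactly one $\cY$ consists only of sets of the form $X_v$. The maximal sets $X_v$ with $v\in X$ form such a collection. Suppose that $X_v$ is maximal and $v\in X_u\subseteq X$. Then (a) gives $u=v$. So every such collection contains all the maximal sets, and by disjointness it contains no others.\hfill$\Box$

\head{Proof of Claim 1:}\\
Expand each $C_k$ in graphs. Inserting a connected graph at each active vertex of $H$ produces a graph $G$ with a distinguished set of disjoint connected subgraphs. This correspondence is a bijection when half-lines are labelled, so it respects symmetry factors. A subgraph that omits a line between its own vertices gives a self-loop in $H$ and does not contribute. The coefficient of $G[g]/|\Aut G|$ is therefore
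\[
c(G)=\sum_{\cP}w_n(G/\cP).
\]
Here $\cP$ runs over the collections of disjoint connected sets with $1\le d\le n$ that cover the active vertices. In $G/\cP$ each of these sets, with all its internal lines, is shrunk to an active vertex. By \eqref{Phi}, we must show that
\begin{equation}\label{goal}
c(G)=1-s(G).
\end{equation}

The $n$-cuts of $G/\cP$ are the $n$-cuts of $G$ that split no member of $\cP$, and crossing is preserved. Thus
\begin{equation}\label{c}
c(G)=\sum_{(F,\cP)}(-1)^{|F|+|\cP|}.
\end{equation}
In this sum $F$ is a cross-free family of $n$-cuts of $G$. The collection $\cP$ covers the active vertices and consists of sides of $F$ that no member of $F$ splits. Distinct unsplit sides are automatically disjoint.

Suppose $s(G)=0$. A nonempty $F$ has an unsplit side, namely any minimal one. The sum over all sets $\cP$ of unsplit sides then vanishes. Only $F=\emptyset$ remains, and $c(G)=1$.

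Suppose $s(G)\ge1$, and take an active root $r$. Let $\cL\subseteq\cS_r$ correspond to $F$, and let $M^c$ be the member of $\cP$ containing $r$. This side is unsplit exactly when $\cL$ has top $M$. The other members of $\cP$ belong to $\cL$, and they are unsplit exactly when they are minimal. Removing $M^c$ from $\cP$ reverses the sign, so the Lemma gives
\[
c(G)=-\sum_{M\in\cS_r}h(M)=-\bigl(s(G)-1\bigr).
\]
This proves \eqref{goal}.\hfill$\Box$

\section{A proof of $n$-irreducibility in all channels}

Add $\sum_{a=1}^p t_aA_a(\phi)$ to the exponent, where $p\geq2$ and the $A_a$ are arbitrary polynomials. We treat the new vertices as passive and call them {\it insertions}. Define
\[
K_n(A_1,\dots,A_p)=-\frac{\partial^p\,\Gamma_n}{\partial t_1\cdots\partial t_p}\bigg|_{t=0},
\]
where the derivatives are taken at fixed $C_1,\dots,C_n$.

\head{Claim 2:}\\
{\it Expanded in the couplings $g$, the function $K_n$ is the sum of $G[g]/|\Aut G|$ over the graphs that contain each insertion once and in which no two insertions can be disconnected by removing $n$ or fewer lines.}

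\head{Proof:}\\
Let $\cV$ be the vertex set of $G$ and $U$ its set of insertions. Call $X$ {\it separating} if $d(X)\le n$ and both $X$ and $X^c$ meet $U$. Differentiate the formula of Claim 1, and then expand the $C_k$ at $t=0$. The coefficient $c_U(G)$ of $G[g]/|\Aut G|$ is the sum \eqref{c} restricted to those $\cP$ whose members avoid $U$.

Take a root $r\in U$, so that this becomes a sum over marked families $(\cL,\cP)$. Let $\cL_U$ consist of the members of $\cL$ that meet $U$, and let $\cY$ consist of the maximal sets among the other members. Summing at fixed $\cL_U$ and $\cY$ gives $(-1)^{|\cL_U|}\prod_{Y\in\cY}h(Y)$. As in the Lemma, the only $\cY$ that can contribute is the collection of all maximal sets $X_v$.

If some $X_v$ meets $U$, this collection is not allowed. Then $c_U(G)=0$, as required, since $X_v$ is separating. Otherwise (a) and (b) show that $\cY$ is compatible with every $\cL_U$, and
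\begin{equation}\label{cU}
c_U(G)=\sum_{\cL_U}(-1)^{|\cL_U|},
\end{equation}
summed over all laminar families of members of $\cS_r$ that meet $U$. If there is no separating set, only the empty family occurs and $c_U(G)=1$.

Suppose now that there is a separating set. We cancel the terms of \eqref{cU} in pairs, using the standard uncrossing inequalities
\begin{align}
d(X\cap Y)+d(X\cup Y)&\le d(X)+d(Y),\label{sub}\\
d(X\setminus Y)+d(Y\setminus X)&\le d(X)+d(Y).\label{pos}
\end{align}
Choose a separating $X$ with $|X\cap U|$ minimal and, subject to this, with $d(X)$ minimal. Then\\
$(*)$ if $\emptyset\ne Z\cap U\subseteq X\cap U$, we have $d(Z)\ge d(X)$, and $d(Z)>n$ if the inclusion is strict.\\
Applying $(*)$ to a component of $X$ that meets $U$ shows that $X$ is connected. The root was an arbitrary insertion, so we take $r\in X\cap U$.

Let $Y\in\cS_r$ meet both $U$ and $X$. If $Y\setminus X$ avoided $U$, then $(*)$ would give $d(X\cap Y)>n$ and $d(X\cup Y)\ge d(X)$, contradicting \eqref{sub}. So $Y\setminus X$ meets $U$. Since $r\in X\setminus Y$, property $(*)$ and \eqref{pos} give $d(Y\setminus X)\le n$. The complement $X\cup Y^c$ of $Y\setminus X$ is connected, being a union of two connected sets that contain $r$. It follows that every component of $Y\setminus X$ belongs to $\cS_r$. The same conclusions hold directly for $Y=\cV$. For each of these sets $Y$, fix a component $Z(Y)$ of $Y\setminus X$ that meets $U$.

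Fix a linear order on vertex sets that extends inclusion. Given $\cL_U$, let $Y$ be the first member of $\cL_U\cup\{\cV\}$ that meets $X$. A member strictly inside $Y$ is connected and avoids $X$, so it lies in $Z(Y)$ or is disjoint from it. Every other member contains $Y$ or is disjoint from $Y$. We may therefore add $Z(Y)$ to $\cL_U$ if it is absent, and remove it if it is present. This does not change $Y$, because $Z(Y)$ avoids $X$. We have a sign-reversing involution, and $c_U(G)=0$.\hfill$\Box$

\head{Remark:} If $H$ has only passive vertices, then \eqref{w} is the sum \eqref{cU} with $U=\cV$. So, at $C_1=\dots=C_n=0$, the series $\Phi_n$ contains exactly the graphs that stay connected when any $n$ or fewer lines are removed, each with weight $1$. For $n=1$, with $\bar\phi=\langle\phi\rangle$ and $D^{-1}=S''(\bar\phi)$, this is the claim quoted in the Introduction. For $n=2$ it is the 2PI expansion of \cite{CJT}.

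\medskip
We turn to the singularities of $K_n$. Let the lattice be $\mathbb Z\times\Lambda$, with time $\tau\in\mathbb Z$ and $\Lambda$ finite. Take $R=0$ and $\bar\phi=0$, and let $D$ be the free propagator. Assume time translation invariance and $|D|\le{\rm const}\cdot e^{-m|\tau-\tau'|}$ with $m>0$. Assume also that each interaction term, and each $A_a(\tau)$, involves the fields at a single time. On this lattice $K_n$ is defined by the graphs of Claim 2. For energies with $\sum_aE_a=0$, and with $\tau_1=0$, put
\[
\widehat K_n(E)=\sum_{\tau_2,\dots,\tau_p}e^{\sum_aE_a\tau_a}\,K_n\bigl(A_1(\tau_1),\dots,A_p(\tau_p)\bigr).
\]
Real $E_a$ correspond to Minkowski energies.

\head{Claim 3:}\\
{\it At every order of perturbation theory, $\widehat K_n$ is holomorphic in the region where $|{\rm Re}\sum_{a\in I}E_a|<(n+1)m$ for all channels $I\subset\{1,\dots,p\}$.}

\head{Proof:}\\
Fix a graph and the times of all its vertices. Let $\ell$ be the total length in time of its lines, and let $T=\max\tau_a-\min\tau_a$. For each integer $t$ with $\min\tau_a\le t<\max\tau_a$, Claim 2 shows that at least $n+1$ lines cross the gap between $t$ and $t+1$. Hence $\ell\ge(n+1)T$.

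On a compact subset of the region, all channel energies have real part at most $(n+1)\mu$ for some $0<\mu<m$. With $t$ in the same range, $\sum_aE_a\tau_a=\sum_t\sum_{a:\tau_a>t}E_a$. The exponential factor therefore has modulus at most $e^{\mu\ell}$, and the summand is bounded by a constant times $e^{-(m-\mu)\ell}$. Keeping only the lines of a spanning tree shows that the sum over times converges uniformly.\hfill$\Box$

\head{Remark:} The optical theorem writes an absorptive part as a sum over intermediate states. By Claim 3, $K_n$ contributes neither poles nor an absorptive part while all channel energies are below $(n+1)m$. In that range the whole sum comes from the graphs that the $n$-th Legendre transform removes. The threshold is sharp. For a free field with $D=e^{-m|\tau-\tau'|}$ and $A_1=A_2=\phi^{n+1}$, we have $K_n=(n+1)!\,e^{-(n+1)m|\tau_1-\tau_2|}$.

\section{The weights in terms of proper vertices}

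Let $n\ge3$, and take $\bar\phi$ and $D$ to be the exact mean field and propagator, so that $C_1=C_2=0$. Then $C_k$ is the sum of the trees with $k$ legs built from the proper vertices $V_3,\dots,V_k$. These are the variables of \cite{CG1,CG2}, up to Euclidean conventions. In this section active vertices have valences $3,\dots,n$, and in $H[V]$ they carry the $V_k$.

A {\it twig} is a side of an $n$-cut that consists of active vertices and induces a tree. An $n$-cut is {\it reducing} if neither side is a twig. When all vertices are active, this means that both sides contain a loop, which is the notion of reducibility used in \cite{CG1}. Let $b(H)$ be the number of active vertices $v$ for which $\{v\}^c$ is a twig.

\head{Claim 4:}\\
{\it We have $\Phi_n=\sum_Hu_n(H)\,H[V]/|\Aut H|$. The weight $u_n(H)$ is zero if an active vertex has a self-loop or is a cut vertex. Otherwise
\begin{equation}\label{u}
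u_n(H)=\sum_F(-1)^{|F|}\;-\;b(H),
\end{equation}
where $F$ runs over all cross-free families of reducing $n$-cuts.}

\head{Proof:}\\
Substituting the trees into Claim 1 gives
\begin{equation}\label{uw}
u_n(H)=\sum_{\cP}w_n(H/\cP),
\end{equation}
where $\cP$ partitions the active vertices into sets that induce trees and have $d\le n$. This is the sum \eqref{c} restricted to collections $\cP$ of twigs.

An active vertex with a self-loop lies in no twig. Neither does an active cut vertex $v$. Indeed, a side containing $v$ contains a whole component of $H-v$. If the side induced a tree, this component would contain a vertex of valence one, which cannot be active. In both cases $u_n(H)=0$. If there are no active vertices, \eqref{u} is \eqref{w}.

In the remaining case choose an active root $r$. Now $X_v=\{v\}$ for all active $v\ne r$, and any side contained in a twig is itself a twig. As in Claim 1, $-u_n(H)$ is a sum of signs of marked families. Their top $M$ has a twig as its complement, and $\cP$ consists of twigs covering the active vertices of $M$.

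Fix the maximal twigs of $\cL$ and the family $\cN$ of its members that are not twigs. Summing over everything else gives a factor $h$ for each maximal twig. By the Lemma, only the terms in which these twigs are single vertices survive. Those with $\cN=\emptyset$ have $M=\{v\}$, and so
\begin{equation}\label{split}
u_n(H)=-\#\{\text{active }v\ne r:\ \{v\}^c\text{ is a twig}\}-\sum_{\cN}(-1)^{|\cN|}.
\end{equation}
Here $\cN$ runs over the laminar families of non-twigs in $\cS_r$ that have a top whose complement is a twig.

If $\{r\}^c$ is a twig, so is every member of $\cS_r$. There are then no families $\cN$ and no reducing cuts. Hence \eqref{split} equals $1-b(H)$, which is \eqref{u}.

Suppose $\{r\}^c$ is not a twig. Call $Y\in\cS_r$ {\it large} if $Y^c$ is a twig and $Y$ is not. Every non-twig in $\cS_r$ is either large or a side of a reducing cut. A non-twig cannot be disjoint from a large set $Y$, because it would lie in the twig $Y^c$. A side of a reducing cut cannot contain $Y$, because the opposite side would lie in $Y^c$. So $\cN$ is precisely a laminar family of sides of reducing cuts, together with a nonempty chain of large sets each containing all of them.

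The set $\{r\}^c$ is large and contains every member of $\cS_r$. Adding or removing it pairs off all the chains, including the empty one. The nonempty chains thus contribute a total factor $-1$, and \eqref{split} becomes \eqref{u}.\hfill$\Box$

\head{Remark:} Apart from the degenerate cases, the rule reads
\[
u_n(H)=1-\#\{\text{reducing cuts}\}+\#\{\text{non-crossing pairs of them}\}-\cdots.
\]
An irreducible graph has weight $1$. A graph with a reducing cut that crosses no other reducing cut has weight $0$. A reducible graph can therefore survive only if each of its reducing cuts is crossed by another.

\section{The $n$-loop $n$PI action in closed form}

When $\deg S\le n$, all vertices are active. Let $|H|$ be the number of vertices of $H$ and $\chi_H(q)$ its chromatic polynomial. Let $a_H(q)$ count the colourings of the vertices with $q$ colours in which no cycle is monochromatic. Two parallel lines count as a cycle. The proof below shows that $a_H$ is a polynomial.

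\head{Claim 5:}\\
{\it Let $H$ have $L$ loops, no self-loops and only active vertices. Then\\
i) $w_n(H)=-\chi_H'(1)$ if $L\le n-1$;\\
ii) $u_n(H)=-a_H'(1)$ if $L\le n+1$ and all valences are at least $3$.\\
In particular, for $n\ge\max(3,\deg S)$ and through $n+1$ loops,
\[
\Gamma_n=\langle S\rangle-\tfrac12\log\det(2\pi eD)+\sum_Ha_H'(1)\,\frac{H[V]}{|\Aut H|}.
\]}

\head{Proof:}\\
A cut whose connected sides have $L_1$ and $L_2$ loops contains $L+1-L_1-L_2$ lines. This is always at most $L+1$, and it is at most $L-1$ if both sides contain a loop. In the stated ranges, \eqref{w} and \eqref{u} therefore do not change when $n$ is increased. We may assume that $n$ exceeds twice the number of lines of $H$.

Equation \eqref{goal} then reads $\sum_\cP w_n(H/\cP)=1-|H|$, summed over all partitions into at least two connected sets. Sorting all colourings by their monochromatic components gives the classical identity
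\[
q^{|H|}=q+\sum_\cP\chi_{H/\cP}(q),
\]
with the same range of $\cP$. Its derivative at $q=1$ shows that $-\chi'(1)$ obeys the same equations as $w_n$. The partition into single vertices gives $H$ itself, and every other partition gives a smaller graph without self-loops. Induction on $|H|$ proves i).

A colouring has no monochromatic cycle exactly when its monochromatic components induce trees. Hence $a_H=\sum_\cP\chi_{H/\cP}$, summed over the partitions into induced trees. Each of these has at least two parts, since $H$ is not a tree. Now ii) follows from i) and \eqref{uw}. The last formula follows from \eqref{Phi}, because $\langle Q\rangle=\langle S\rangle-N/2$ and $a_H=0$ for graphs with a self-loop.\hfill$\Box$

\head{Remark:} The number $(-1)^{|H|}\chi_H'(1)$ is Crapo's invariant $\beta(H)$. For our graphs it is positive if there is no cut vertex, and zero otherwise \cite{Crapo}. So in the range i) every graph without cut vertices or self-loops does occur, with sign $(-1)^{|H|-1}$. An expression for $\beta$ as an alternating sum over a different family of trees was recently obtained by Yang \cite{Yang}.

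\medskip
Two checks can be done by hand. For $N=1$, $D=1$ and $n\ge4$, statement i) gives, through three loops,
\[
-\Phi_n=\frac{C_3^2}{12}+\frac{C_4^2}{48}-\frac{C_3^2C_4}{8}+\Bigl(\frac2{24}+\frac1{16}\Bigr)C_3^4 .
\]
The last coefficient is $7/48$. It comes from the tetrahedron, which has $\beta=2$, and from the square with two opposite lines doubled. This agrees with the known expansion of the negentropy in cumulants \cite{Comon}. Next, the complete graph $K_6$ has $15$, $45$, $15$ and $1$ partitions into $3$, $4$, $5$ and $6$ sets of size at most two. So $a_{K_6}'(1)=-15+90-90+24=9$, in agreement with the value $u_n=1-10$ that \eqref{u} gives for $n\ge9$.

The table lists some weights. In each graph the shortest cycle uses half of the vertices. The reducing cuts are therefore the splittings into two shortest cycles, and any two of them cross.

\begin{center}
\begin{tabular}{lccccc}
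\toprule
graph & loops & range & reducing cuts & $u_n$ & $|\Aut H|$\\
\midrule
cube & 5 & $n\ge4$ & 3 & $-2$ & 48\\
Petersen & 6 & $n\ge5$ & 6 & $-5$ & 120\\
octahedron & 7 & $n\ge6$ & 4 & $-3$ & 48\\
$K_{4,4}$ & 9 & $n\ge8$ & 18 & $-17$ & 1152\\
$K_6$ & 10 & $n\ge9$ & 10 & $-9$ & 720\\
\bottomrule
\end{tabular}
\end{center}

If every line of a graph is doubled, then $a_H=\chi_H$. A doubled cycle of length $j\geq3$ thus has weight $(-1)^{j+1}$ in the range ii). Taking $j=n-1$ gives a reducible $n$-loop graph of $\Gamma_n$ for every $n\ge5$, as suggested in \cite{CG1}. The doubled complete graph $K_j$ has weight $(-1)^{j+1}(j-2)!$ for large $n$, so the weights are unbounded.

\section{Conclusions}

The 1PI theorem is the case $n=1$ of a single rule that holds for all Legendre transforms. The weight of a graph is an alternating count of its cross-free families of cuts, and it can be read from that graph alone, without computing lower orders. Reducible skeleton graphs survive when their cuts overlap. With these weights, the functions generated by composite sources are exactly $n$-irreducible in every channel and have no singularities below the $(n+1)$-particle threshold. All these statements concern perturbation theory with a cutoff. Renormalization and convergence of the series have not been addressed.

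\end{document}
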